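\documentclass[aps,reprint,amsmath,amssymb]{revtex4-1}
\newcommand{\hpa}{h_{\parallel}}
\newcommand{\hpe}{h_{\perp}}
\newcommand{\I}{\text{i}}
\newcommand{\dd}{{\rm d}}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}

\begin{document}

\title{Entanglement dynamics in confining spin chains at finite meson density}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Confinement slows the growth of entanglement after a quantum quench, but the available analytical predictions on the lattice require mesons that never meet. Here we treat the Ising chain in a tilted field at arbitrary meson density, in the limit of small string tension $\chi$. Starting from the spin Hamiltonian, we relate the half-chain entropy to $\log(1/\chi)$ times the mean rank of a two-form carried by classical colliding kinks. We prove this relation as a lower bound at all densities and rescaled times. The matching upper bound holds up to a term that comes only from triple, grazing or accumulating collisions. Two explicit results follow with no assumption on such events. At low density we recover the isolated-meson formula and show that collisions add a contribution linear in time. At high density we obtain a closed formula in which the confining force is screened as the magnetization decays.
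\end{abstract}

\maketitle

\section{Introduction}

Quantum simulators have made the real-time dynamics of confined excitations accessible to experiments~\cite{Tan}. The simplest setting is the ferromagnetic Ising chain, where a longitudinal field binds domain walls, or kinks, into mesons~\cite{McCoyWu,Rutkevich}. After a quench, this binding suppresses the spreading of correlations and entanglement~\cite{Kormos}, and the number of kinks is conserved for a long time~\cite{Lerose}.

A quantitative theory of the entanglement is harder, because the model is not integrable. Close to criticality, its oscillations were computed perturbatively in Ref.~\cite{CastroAlvaredo}. On the lattice, Scopa, Calabrese and Bastianello~\cite{SCB} adapted the quasiparticle picture~\cite{CC,AC} to confined trajectories and added quantum corrections in a Gaussian approximation. Both of their predictions assume isolated mesons, and they singled out the semiclassical treatment of colliding mesons as an open problem. Birnkammer, Bastianello and Knap~\cite{BBK} then studied the colliding gas in the truncated Wigner approximation. They found that rare collisions start avalanches which relax local observables. Entanglement generated by collisions has also been studied numerically~\cite{Khor}, while recent form factor resummations of entanglement growth~\cite{DiSalvo} apply to integrable theories. To our knowledge, no formula for the entropy of the confined chain is available once the mesons overlap.

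This paper removes the assumption of isolated mesons in the semiclassical limit. Counting shared pairs is then not enough, since collisions entangle kinks from different pairs. We show that the count is replaced by the rank of a classical two-form, and we evaluate its effect at low and at high density. The rank is a continuous analogue of the entropy formula for stabilizer states~\cite{Fattal}, and it obeys a minimal-cut bound like that of random circuits~\cite{Nahum}. Semiclassical limits of entanglement in other settings were considered in Refs.~\cite{MussardoViti,Barron}. The results are presented in the main text and derived in the appendices.

\section{Model and quench protocol}

We consider the infinite chain
\be\label{H}
H=-\sum_{j}\left(\sigma^z_j\sigma^z_{j+1}+\hpe\sigma^x_j+\hpa\sigma^z_j\right),\quad 0<\hpe<1 .
\ee
At $\hpa=0$ the kinks are free fermions with energy and velocity
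\be
\epsilon(k)=2\sqrt{1+\hpe^2-2\hpe\cos k},\qquad v(k)=\epsilon'(k),
\ee
and the spontaneous magnetization is $\bar\sigma=(1-\hpe^2)^{1/8}$~\cite{Pfeuty}. The chain starts in the positively magnetized ground state with transverse field $\bar h_\perp$ and no longitudinal field, and evolves with Eq.~\eqref{H}. We study the von Neumann entropy $S(t)$ of the half chain $j\le0$.

The string tension $\chi=2\bar\sigma|\hpa|$ plays the role of Planck's constant. We take the limit
\be\label{scaling}
\chi\to0,\qquad \bar h_\perp=\hpe+\lambda\sqrt\chi,\qquad t=\tau/\chi ,
\ee
at fixed $\hpe$, $\lambda$ and $\tau$, and use the coordinate $X=\chi j$. We write $\Lambda=\log(1/\chi)$ and $\eta={\rm sgn}\,\hpa$, so that $\eta=-1$ describes a quench from the false vacuum.

The quench creates pairs with momenta $(k,-k)$ and occupation $n_k\simeq\chi\nu(k)$, where
\be\label{nu}
\nu(k)=\frac{4\lambda^2\sin^2k}{\epsilon^4(k)}=\frac{\lambda^2v^2(k)}{4\hpe^2\epsilon^2(k)} .
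\ee
An isolated meson extends over at most $d_{\max}=8\hpe/\chi$ sites. The dimensionless density is therefore
\be
\varrho=d_{\max}\int_0^\pi\frac{\dd k}{2\pi}\,n_k\ \to\ \frac{\lambda^2\hpe}{2(1-\hpe^2)} .
\ee
The theory of Ref.~\cite{SCB} requires $\varrho\ll1$, whereas here $\varrho$ is arbitrary. In the limit~\eqref{scaling}, the quasiparticle formula of that work reads $S/\Lambda\to\cR_1$, with
\be\label{R1}
\cR_1(\tau)=\int_0^\pi\frac{\dd k}{2\pi}\,\nu(k)\,D_\tau(k).
\ee
Here $D_\tau(k)$ is the size of an isolated pair. For $\eta=1$ it equals $2[\epsilon(k)-\epsilon(k-(\tau\bmod 2k))]$.

\section{Entanglement dynamics}\label{sec:main}

We first define the classical gas. Pairs are born at points $z_a=(X_a,k_a)$, $a=1,\dots,n$, drawn from a Poisson process of intensity
\be\label{Poisson}
\nu(k)\,\frac{\dd X\,\dd k}{2\pi},\qquad |X|\le\ell=v_*\tau,\quad 0<k<\pi .
\ee
The constant $v_*$ depends only on $\hpe$. It is chosen larger than the Lieb--Robinson velocity of Appendix~\ref{app:state} and than $3\max v=6\hpe$. Each point emits two kinks at $X_a$ with momenta $\pm k_a$. They move with the Hamiltonian~\cite{Rutkevich,BBK}
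\be\label{Hcl}
\mathcal H=\sum_{i=1}^{2n}\epsilon(p_i)+\eta\sum_{a=1}^{n}\left(X_{(2a)}-X_{(2a-1)}\right),
\ee
where $X_{(1)}\le\dots\le X_{(2n)}$ are the ordered positions. Labelled kinks pass through each other, and the force on each changes sign when they do. We call every such crossing a collision.

A configuration $z=(z_1,\dots,z_n)$ is \emph{regular} if it undergoes finitely many collisions up to time $\tau$, each between exactly two kinks with different velocities. Otherwise it is \emph{singular}. Simultaneous collisions at different places are allowed.

On regular configurations, the trajectories depend analytically on $z$ between collisions. Their variations obey $\delta\dot X_i=\epsilon''(p_i)\delta p_i$ and $\delta\dot p_i=0$. Near a collision of kinks $1$ and $2$ the potential is $\varsigma|X_1-X_2|$ with $\varsigma=\pm1$. The $\delta X_i$ are continuous there, while
\be\label{kick}
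\delta p_{1,2}\ \to\ \delta p_{1,2}\mp2\varsigma\,\frac{\delta X_1-\delta X_2}{|v(p_1)-v(p_2)|}.
\ee
These rules determine a two-form on the space of initial data, and an integer,
\be\label{rank}
\Omega=\sum_{i:\,X_i(\tau)<0}\dd X_i(\tau)\wedge\dd p_i(\tau),\qquad r(z)=\tfrac12\,{\rm rank}\,\Omega .
\ee
Thus $2r$ is the rank of an explicit antisymmetric $2n\times2n$ matrix. We denote its average over regular configurations by
\be
\cR(\tau)=\E\left[r\,\mathbf 1_{\rm reg}\right].
\ee

Our main result is the following. For every $0<\hpe<1$, $\lambda\neq0$, $\tau>0$ and $\eta=\pm1$, the entropy of the spin chain obeys
\be\label{main}
\cR\le\liminf_{\chi\to0}\frac{S}{\Lambda}\le\limsup_{\chi\to0}\frac{S}{\Lambda}\le\cR+\Delta ,
\ee
where
\be\label{Delta}
\Delta=C\,\E\left[(n+\tau)\mathbf 1_{\rm sing}\right]
\ee
and $C$ depends only on $\hpe$. In particular, if singular configurations have probability zero, then
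\be\label{exact}
S(\tau/\chi)=\cR(\tau)\log(1/\chi)+o(\log(1/\chi)).
\ee
The proof is in Appendices~\ref{app:state}--\ref{app:ent}. It assumes neither a Gaussian state nor conservation of the kink number.

A triple or grazing collision imposes an extra condition on the initial data, so we expect $\Delta=0$ always. We have not proved this at all densities and times. The results below do not rely on it, since they use either the lower bound alone or an explicit estimate of $\Delta$.

The proof also describes the Schmidt spectrum. Let $T(a)$ be the weight discarded when the state, in the rotated frame of Appendix~\ref{app:state}, is truncated to bond dimension $\chi^{-a}$. For noninteger $a>0$, all its limit points satisfy
\be\label{ladder}
0\le T(a)-\Prob({\rm reg},\,r>a)\le\Prob({\rm sing}).
\ee
Configurations of rank $r$ therefore occupy about $\chi^{-r}$ Schmidt states.

The rank has a simple geometric bound. Attach the form $\dd X_i\wedge\dd p_i$ to each segment of a worldline. It is constant along the segment, the two forms of a newborn pair add up to zero, and Eq.~\eqref{kick} conserves their sum in a collision. Now draw any curve from the point $(0,\tau)$ down to the initial time. Summing these conservation laws on its left gives
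\be\label{flux}
\Omega=\sum_{\rm crossed\ segments}\pm\,\dd X_i\wedge\dd p_i .
\ee
Each term has rank at most two. Hence \emph{$r$ is at most the minimal number of worldlines crossed by such a curve.}

\subsection{Colliding mesons at low density}

For a single pair, $r=1$ if its kinks lie on opposite sides of the cut and $r=0$ otherwise. The one-pair contribution to $\cR$ is thus Eq.~\eqref{R1}. In Appendix~\ref{app:limits} we show that, at fixed $\tau$,
\be\label{dilute0}
\cR=\cR_1+O(\lambda^4),\qquad\Delta=O(\lambda^4).
\ee
This derives the leading logarithm of the formula of Ref.~\cite{SCB} from the spin Hamiltonian.

The correction is not uniform in time. Two pairs born close together can exchange partners. The two left-moving kinks then form one meson, the two right-moving kinks form another, and the mesons fly apart. Every cut between them has $r=2$. For $\eta=1$ this gives constants $c,C>0$, depending only on $\hpe$, such that
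\be\label{dilute}
\liminf_{\chi\to0}\frac S\Lambda\ \ge\ \cR_1+\lambda^4(c\tau-C)-C\lambda^6\tau^2
\ee
whenever $\lambda^2\tau\le1$.

The isolated-meson term $\cR_1$ is $O(\lambda^2)$ at all times. When $\tau$ is a small fixed multiple of $\lambda^{-2}$, the excess in Eq.~\eqref{dilute} is of the same order. The isolated-meson formula thus fails by a finite relative amount at $\tau\sim1/\varrho$, however small $\varrho$ is. This is earlier than the time $\tau\sim1/\varrho^2$ estimated in Ref.~\cite{BBK} for the relaxation of local observables.

\section{Screened confinement at high density}

We now turn to $\varrho\gg1$, where a kink collides with other pairs long before it can return to its partner. Define
\begin{align}
\Gamma&=4\int_0^\pi\frac{\dd k}{2\pi}\,\nu v=\frac{8\varrho}{3\pi},\label{Gamma}\\
B&=2\int_0^\pi\frac{\dd k}{2\pi}\,\nu\epsilon''=\frac{\lambda^2}{6\pi\hpe^2}\int_0^\pi\dd k\,\frac{v^4}{\epsilon^3}>0 .\label{B}
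\end{align}
Let $\varrho\to\infty$ at fixed $\Gamma\tau$, after the limit~\eqref{scaling}. In Appendix~\ref{app:limits} we show that $\Delta=o(\tau)$ and
\be\label{dense}
\cR=\frac{\Gamma\tau}{2}-\eta\,\frac{B}{\Gamma^2}\left(\Gamma\tau-1+e^{-\Gamma\tau}\right)+o(\tau).
\ee
The two bounds in Eq.~\eqref{main} therefore agree to this accuracy. The first term is the growth without confinement. The second, of order $\tau$, is the leading effect of confinement, summed over any number of collisions.

The force on a kink is proportional to the magnetization produced by all the other pairs. This decays as $e^{-\Gamma\tau}$, at the rate known from the unconfined chain~\cite{CEF,RiegerIgloi}. For $\Gamma\tau\ll1$ the correction in Eq.~\eqref{dense} reduces to $-\eta B\tau^2/2$, in agreement with Eq.~\eqref{R1}. For $\Gamma\tau\gg1$ it becomes linear in time. Confinement then only changes the slope from $\Gamma/2$ to $\Gamma/2-\eta B/\Gamma$, lowering it for the true vacuum and raising it for the false one.

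\section{Conclusions}

We extended the semiclassical theory of entanglement in the confining Ising chain to finite meson density, with the rank~\eqref{rank} in place of the number of shared pairs. This yields linear growth from collisions in the dilute gas, Eq.~\eqref{dilute}, and a closed formula in the dense gas, Eq.~\eqref{dense}.

Our results concern the coefficient of $\log(1/\chi)$. They do not give the $O(1)$ terms needed for a close comparison at moderate fields, and they do not cover long-range interactions. Two purely classical questions also remain. The first is whether $\Delta$ always vanishes. The second is whether the minimal-cut bound is saturated almost surely, which would turn Eq.~\eqref{exact} into a counting rule.

\appendix

\section{Rotated frame and state preparation}\label{app:state}

An operator is called quasi-local at $j$ if it is a sum of terms supported on $[j-m,j+m]$ whose norms decay faster than any power of $m$, uniformly in $j$ and $\chi$. We use two known facts.

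(i) Under exponentially decaying interactions, an evolved local operator stays within a distance $v_{\rm LR}t$ of its origin, up to exponentially small tails~\cite{NSY}.

(ii) A Hamiltonian term $h$ acting on $m$ spins across the cut changes the entanglement at a rate at most ${\rm const}\times m\|h\|$~\cite{SIE}.

Let $|0\rangle$ be the state with all spins up and let $c_x^\dagger$ create a domain wall on the bond $x$. The Bogoliubov rotation that diagonalizes the transverse-field chain is generated by
\be
G(\hpe)=\int_0^\pi\dd k\,\theta_k\left[c^\dagger(k)c^\dagger(-k)+{\rm h.c.}\right],
\ee
where $2\theta_k=\arg(1-\hpe e^{\I k})$, up to a sign fixed by conventions. In spin language, $G$ is a sum of strings $\sigma^z\sigma^x\cdots\sigma^x\sigma^y+\sigma^y\sigma^x\cdots\sigma^x\sigma^z$ with exponentially decaying coefficients. Hence $e^{\I G}$ is real in the $\sigma^z$ basis and commutes with reflections and with the global spin flip. By (ii), it changes $S$ by $O(1)$, so we may work in the rotated frame. There, up to a constant,
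\be
H=K-\hpa\sum_j\left(\bar\sigma\sigma_j^z+O_j\right),\quad K=\int\dd k\,\epsilon(k)c^\dagger(k)c(k).
\ee
The operator $O_j=e^{\I G}\sigma^z_je^{-\I G}-\bar\sigma\sigma^z_j$ has exponential tails. It is real, odd under the spin flip, and has zero expectation in both polarized states, which we call the vacua. The velocity $v_{\rm LR}$ is that of this Hamiltonian and can be chosen uniformly for $|\hpa|\le1$. The initial state is $e^{\I[G(\hpe)-G(\bar h_\perp)]}|0\rangle$.

\subsection{Restriction to a finite window}

We switch off the generator of the initial state for $|j|>\ell/\chi$, and the longitudinal field for $|j|>2\ell/\chi$. Interpolate linearly between the two problems. The derivative of the final state along the interpolation is generated by the removed terms, evolved for times at most $t$. Since $v_*>v_{\rm LR}$, only their exponentially small tails reach the cut. By (ii), $S$ changes by $o(1)$.

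The state $\Psi$ now belongs to the Fock space over $|0\rangle$ and evolves with
\be\label{Hprime}
H'=K+V-\hpa O,\qquad O=\sum_{|j|\le2\ell/\chi}O_j .
\ee
Here $V$ is $\eta\chi$ times the number of down spins in the window. For kinks inside the window, it is the potential in Eq.~\eqref{Hcl}. With $N$ the number of kinks,
\be\label{energy}
\|H'-K\|\le C\tau,\qquad \epsilon(0)N\le K\le\epsilon(\pi)N .
\ee
By (i), the occupation of a bond at $|X|>4\ell$ is exponentially small in $|X|/\chi$.

\subsection{Poisson statistics of the pairs}

The initial state is $e^{b^\dagger-b}|0\rangle$, where $b^\dagger$ creates a pair. Since $|\partial\theta_k/\partial\hpe|=2|\sin k|/\epsilon^2$, its amplitude is $\sqrt\chi\,\kappa(k)+O(\chi)$ with $|\kappa|^2=\nu$.

Bring the antisymmetric kernel of $b^\dagger$ to normal form, $b^\dagger=\sum_\alpha\beta_\alpha d^\dagger_{2\alpha-1}d^\dagger_{2\alpha}$. Then $\max\beta_\alpha=O(\sqrt\chi)$, and $\sum\beta_\alpha^2$ tends to the mean number $\mu$ of points of the process~\eqref{Poisson}. It follows that
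\be
\prod_\alpha\left(\cos\beta_\alpha+\sin\beta_\alpha\,d^\dagger_{2\alpha-1}d^\dagger_{2\alpha}\right)|0\rangle=e^{-\mu/2}e^{b^\dagger}|0\rangle+o(1).
\ee
The moments of $N$ are bounded initially. By Eq.~\eqref{energy} and conservation of $\langle H'^2\rangle$, the moment $\langle N^2\rangle$ stays bounded.

For a function $f(z)$ of $n$ pairs, define
\begin{multline}\label{Phi}
\Phi[f]=\frac{e^{-\mu/2}}{n!}\sum_{x_a,y_a}\int_0^\pi\frac{\dd^nk}{(2\pi)^n}\,f\big(\{\chi y_a,k_a\}\big)\\
\times\prod_a\sqrt\chi\,\kappa(k_a)e^{\I k_a(x_a-y_a)}c^\dagger_{x_a}c^\dagger_{y_a}|0\rangle .
\end{multline}
The initial state is, up to $o(1)$, the sum over $n$ of these vectors with $f=1$ in the window.

Plancherel's theorem in $x_a-y_a$ turns the norm before antisymmetrization into a Riemann sum. Hence $\limsup\|\Phi[f]\|\le C_n\|f\|_{L^2}$ for Riemann integrable $f$. Suppose next that $f$ is smooth and supported where the $X_a$ are distinct and $k_a\ne0,\pi$. Wick contractions that do not map pairs to pairs then vanish as $\chi\to0$, because they mismatch positions or momenta. For symmetric $f$ and $f'$, these two observations give
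\be\label{gram}
\langle\Phi[f]|\Phi[f']\rangle\to\E\left[\bar ff'\right].
\ee

\section{Semiclassical propagation through collisions}\label{app:wkb}

Here we evolve $\Phi[f]$ with $K+V$. This Hamiltonian is symmetric under permutations, so we can propagate labelled particles and antisymmetrize at the end. In the rescaled time $s=\chi t$, it is the quantization of Eq.~\eqref{Hcl} with Planck constant $\chi$ and momenta on a torus.

We use the standard calculus of Lagrangian (WKB) states, which includes caustics~\cite{Zworski,GS}. Such a state is $O(\chi^\infty)$ away from its Lagrangian manifold. A local canonical transformation is quantized by a Fourier integral operator, which is unitary on states localized in its domain. It maps a Lagrangian state to a Lagrangian state on the image manifold.

Let $f$ be smooth, with sufficiently small support around a regular configuration with distinct $X_a$. Before antisymmetrization, Eq.~\eqref{Phi} is a Lagrangian state on the manifold of newborn pairs, parametrized by $z$. We prove two statements.

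(a) Outside short time windows around the collisions, the evolved vector is within $o(1)$ of a Lagrangian state on the classically evolved manifold.

(b) For fixed $D$, the weight of configurations with two kinks within $D$ sites tends to zero after integration over $s\in[0,\tau]$.

\emph{Between collisions.} The potential is linear near the support of the state, so replacing it by that linear function costs $O(\chi^\infty)$. The resulting propagator shifts the momenta and multiplies by a smooth phase. It is a Fourier integral operator for the classical flow.

\emph{Just after birth.} The pairs are far apart. Let $Y$ be the position of the right mover minus that of its partner, and replace the potential $\eta|Y|$ by $\eta Y$. The solution is an integral over $k$ with phase
\be
\frac1\chi\Big[kY-2\int_0^s\epsilon(k-\eta s')\,\dd s'\Big].
\ee
For $Y\le0$ and small $s$, its $k$ derivative has modulus at least $c(|Y|+s)/\chi$. Repeated integration by parts gives $\|(|Y|-Y)\psi(s)\|\le C\chi(1+s/\chi)^{-2}$. By Duhamel's formula, the replacement costs $O(\chi)$. The same integration by parts proves (b) in this window.

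\emph{During a collision.} The hopping decays exponentially and $V$ is diagonal, so the particles have bounded speed up to $O(\chi^\infty)$. In a short window the propagator therefore factorizes into free kinks in linear potentials and colliding couples. It suffices to treat one couple, with the other coordinates as parameters.

The total momentum $P$ of the couple is conserved, and the relative motion has Hamiltonian
\be
h=\omega(p)+\varsigma|Y|,\qquad\omega(p)=\epsilon(p)+\epsilon(P-p).
\ee
Regularity means that $\omega'\ne0$ at the collision. Near it, we solve $\omega(q)+\varsigma|Y|=E$ for $q(Y,E)$ and set
\be
\varphi_E(Y)=\frac{\zeta(Y)}{|\omega'(q)|^{1/2}}\exp\Big(\frac\I\chi\int_0^Yq\,\dd Y'\Big),
\ee
where $\zeta$ is a smooth cutoff equal to one near $Y=0$. The function $q$ is Lipschitz, and smooth on each side of $Y=0$.

The kinetic term is a sum of shifts by $m\chi$ with exponentially decaying coefficients $\omega_m$. If a shift does not cross $Y=0$, we expand it to second order. The orders $\chi^0$ and $\chi^1$ of the full sum cancel by the choice of phase and amplitude. A shift that crosses $Y=0$ leaves an error $O(\chi m^2|\omega_m|)$, and this requires $|m|\ge|Y|/\chi$. Thus, in the interior of the region $\zeta=1$,
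\be\label{residual}
|(h-E)\varphi_E(Y)|\le C\left(\chi^2+\chi e^{-c|Y|/\chi}\right).
\ee

Now consider the superposition
\be\label{packet}
u(s)=\int\frac{\dd E}{\sqrt{2\pi\chi}}\,e^{-\I Es/\chi}\,\phi(E)\,\varphi_E .
\ee
On either side of $Y=0$, the map $\phi\mapsto u(s)$ is an elliptic Fourier integral operator, because $\partial_Eq=1/\omega'\neq0$. It quantizes the map from the energy and the collision time to $(Y,p)$. We can therefore choose a Lagrangian state $\phi$ such that $u$ equals the incoming state up to $O(\chi)$. After the collision, $u$ is a Lagrangian state on the outgoing manifold.

The trajectories stay inside the region $\zeta=1$, so the cutoff contributes $O(\chi^\infty)$ by nonstationary phase. At fixed $Y$, Plancherel's theorem in $s$ converts Eq.~\eqref{residual} into
\begin{multline}
\int\dd s\,\|(\I\chi\partial_s-h)u\|^2\\
\le C\chi\sum_{Y}\left(\chi^4+\chi^2e^{-2c|Y|/\chi}\right)=O(\chi^3).
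\end{multline}
Here the sum runs over the $O(1/\chi)$ points of $\chi\mathbb Z$ in the support of $\zeta$. Duhamel's formula bounds the error by $O(\chi^{-1}\chi^{3/2})=O(\sqrt\chi)$.

The same use of Plancherel's theorem in Eq.~\eqref{packet} bounds the time-integrated weight at $|Y|\le D\chi$ by $CD\chi$. There are finitely many collisions, so (a) and (b) follow.

\section{Reduction of the spin dynamics to the kink gas}\label{app:red}

We show that the term $\hpa O$ in Eq.~\eqref{Hprime} changes the evolved vector $\Phi[f]$ only by a phase and an error $o(1)$. This term is as large per site as the confining potential and acts for a time $1/\chi$, so the claim needs an argument. We use the spectral filter of Refs.~\cite{HastingsWen,BravyiHastings}.

\subsection{Two norm estimates}

Let $A_j$ be supported on $[j-m,j+m]$, with $\|A_j\|\le1$ and $j$ in a set of $L$ sites. Let $Q_j$ project on the presence of a kink in $[j-m-1,j+m+1]$. Then $\sum_jQ_j\le(2m+2)N$, and $A_j$ adds at most $2m+2$ kinks. For a normalized $N$-kink vector $\psi$, the Cauchy--Schwarz inequality gives
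\be\label{QQ}
\Big\|\sum_jQ_jA_jQ_j\psi\Big\|\le C_N(m+1)^2 .
\ee

If $A_j$ has zero expectation in both vacua, then $(1-Q_j)A_j(1-Q_j)=0$. Hence $A_j=A_jQ_j+Q_jA_j(1-Q_j)$. Applying Cauchy--Schwarz to the first term and to the adjoint of the second gives
\be\label{sqrtL}
\Big\|\sum_jA_j\psi\Big\|\le C_N(m+1)\sqrt L .
\ee
The bound $O(\sqrt L)$ extends to quasi-local $A_j$ with zero vacuum expectations. To see this, subtract a combination of $1$ and $\sigma^z_j$ from each term of their expansion and sum over $m$.

\subsection{Removing pair creation from the vacuum}

Let $\hat w$ be smooth, even and nonincreasing in $|\omega|$, equal to one near zero and to zero for $|\omega|\ge1$. Let $w_\gamma(u)$ have Fourier transform $\hat w(\omega/\gamma)$, with $\gamma<2\epsilon(0)$. Writing $O_j(u)=e^{\I uK}O_je^{-\I uK}$, define
\begin{align}
\tilde O_j&=\int\dd u\,w_\gamma(u)O_j(u),\\
W_j&=\int\dd u\Big[\int_{-\infty}^uw_\gamma-\Theta(u)\Big]O_j(u),
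\end{align}
where $\Theta$ is the step function. Both operators are Hermitian, quasi-local and odd under the spin flip, with zero vacuum expectations. Their sums over the window satisfy $\I[K,W]=O-\tilde O$. Taylor expansion then gives
\be\label{SW}
e^{-\I\hpa W}H'e^{\I\hpa W}=K+V-\hpa\tilde O+\hpa^2Z+O(\chi^2).
\ee
The remainder is bounded in norm, since it contains $O(1/\chi)$ terms of size $O(\chi^3)$.

The operator $Z$ is a sum of quasi-local commutators of two odd operators. It is even, so its terms have the same expectation in both vacua. By Eq.~\eqref{sqrtL}, $\hpa^2Z$ acts on $N$-kink vectors as a constant plus $O(\chi^{3/2})$. Likewise, $e^{\I\hpa W}$ acts as $1+O(\sqrt\chi)$.

Let $\psi(s)$ be the solution of Appendix~\ref{app:wkb}. Duhamel's formula shows that, up to a phase, it differs from the true evolution by at most
\be\label{duhamel}
O(\sqrt\chi)+\frac1{2\bar\sigma}\int_0^\tau\dd s\,\|\tilde O\psi(s)\| .
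\ee

\subsection{The terms acting on kinks}

Since $\gamma$ is smaller than the two-kink gap, $\tilde O_j$ annihilates both vacua. Its approximation $A_{j,m}$ of range $m$ thus nearly annihilates the range of $1-Q_j$, and we may replace it by $Q_jA_{j,m}Q_j$. Telescoping in $m$ writes $\tilde O_j$ as a sum of terms of the form in Eq.~\eqref{QQ}, with rapidly decaying norms. So $\tilde O$ is bounded on each $N$-kink sector, uniformly in $\chi$. The terms of range larger than $D$ contribute a norm that vanishes as $D\to\infty$.

By statement (b), in Eq.~\eqref{duhamel} we may discard configurations with two kinks closer than $10D$. The kinks also stay away from the edges of the field window. The terms of range at most $D$ then act on one kink at a time, and different positions of the other kinks give orthogonal outputs. Letting $\chi\to0$ and then $D\to\infty$ bounds Eq.~\eqref{duhamel} by $CN\tau\,a(\gamma)$. Here $a(\gamma)$ is the norm of $\sum_{j\in\mathbb Z}\tilde O_j$ on states with a single domain wall.

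It remains to show that $a(\gamma)\to0$. Let $|x\rangle$ be the state with one wall at $x$. The matrix $\langle x|\tilde O|y\rangle$ is real, symmetric and translation invariant. Reflection combined with the spin flip gives
\be
\langle x|\tilde O|y\rangle=-\langle-x|\tilde O|-y\rangle=-\langle y|\tilde O|x\rangle .
\ee
This matrix therefore vanishes, and the output has at least three kinks.

At fixed momentum $k$, and for $\gamma$ much smaller than a fixed $\gamma_0$,
\be
\tilde O_\gamma|k\rangle=\hat w\big((K-\epsilon(k))/\gamma\big)\,\tilde O_{\gamma_0}|k\rangle .
\ee
On three or more kinks of fixed total momentum, $K$ is multiplication by a nonconstant analytic function, so it has no eigenvalues. The norm of this vector thus decreases to zero as $\gamma\to0$. It is continuous in $k$, and Dini's theorem makes the convergence uniform. Hence $a(\gamma)\to0$, which proves the claim.

\section{Computation of entanglement from the classical rank}\label{app:ent}

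\subsection{A single Lagrangian state}

We say that a $\chi$-dependent vector has \emph{type $r$} if, for each $\delta>0$ and small $\chi$, it satisfies two conditions. It is within $\delta$ of a vector of Schmidt rank at most $C_\delta\chi^{-r}$. It is also within $\delta$ of a vector whose largest Schmidt coefficient is at most $C_\delta\chi^{r/2}$. Finite sums preserve the type, and so do uniformly bounded maps acting separately on the two halves.

Take $f$ with small support around a regular configuration near which $r$ is constant, and with no kink at $X=0$ at time $\tau$. These configurations form an open set of full measure among the regular ones, by analyticity and translation invariance. We claim that the evolved $\Phi[f]$ has type $r$.

Just before $\tau$, the propagator factorizes between the two halves and $\Omega$ is constant. We may therefore assume that $\tau$ lies outside the collision windows. Appendices~\ref{app:wkb} and~\ref{app:red} then give a Lagrangian state with $N_A$ specified particles on the left and $N_B$ on the right. Antisymmetrization and the map to spins act separately on the two halves, up to a sign and a constant. It suffices to consider the labelled state.

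We use the normal form of a canonical relation of constant rank~\cite{Hormander}, which we recall. Let $\mathcal L$ be a tangent space of the Lagrangian manifold, and $E_A$ the tangent space of the left phase space. The projection of $\mathcal L$ on $E_A$ is the symplectic complement of $\mathcal L\cap E_A$. It is therefore coisotropic, of dimension $N_A+r$, and the same holds on the right.

The quotients of the two projected manifolds by their null directions have dimension $2r$, and the Lagrangian identifies them. By Darboux's theorem there are separate canonical coordinates $(x,\xi)$ on the left and $(y,\pi)$ on the right in which it reads
\be
x'=y',\qquad\xi'=-\pi',\qquad\xi''=0,\qquad\pi''=0 .
\ee
Primed variables have $r$ components.

Quantizing these two changes of coordinates brings the state, up to $O(\chi)$, to the form
\be
\int\frac{\dd^r\xi}{(2\pi\chi)^{r/2}}\,e^{\I(x'-y')\cdot\xi/\chi}\,g(x',\xi,x'',y''),
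\ee
with $g$ smooth and compactly supported. Its squared norm is $\int|g|^2$. As an operator from the right to the left space, it is $(2\pi\chi)^{r/2}$ times a bounded pseudodifferential operator. Its largest Schmidt coefficient is thus $O(\chi^{r/2})$.

For the rank, approximate $g$ in $L^2$ by a finite sum of products of functions of its four arguments. Expand each term in Fourier modes on a fixed box in $x'$. Only $O(\chi^{-r})$ modes have momentum in the support of $g$. This proves the claim.

\subsection{The full state}

Let $s_1\ge s_2\ge\dots$ be the Schmidt weights of $\Psi$ and $T(a)=\sum_{i>\chi^{-a}}s_i$. This is the squared distance of $\Psi$ from the vectors of Schmidt rank at most $\chi^{-a}$. From $s_i\le1/i$, and from Gibbs' inequality with weights proportional to $i^{-1-\delta}$, we have
\be\label{ST}
\int_0^\infty T\,\dd a\le\frac S\Lambda\le(1+\delta)\int_0^\infty T\,\dd a+\frac{C_\delta}\Lambda .
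\ee

To control large $a$, consider on the left half the operator
\be
M=\sum_xc^\dagger_xc_x\left[\Lambda+2\log(1+\chi|x|)\right].
\ee
The trace of $e^{-M}$ is bounded uniformly in $\chi$, so the subspace $M\le m$ has dimension at most $Ce^m$. The bounds of Appendix~\ref{app:state} give $\langle M^2\rangle=O(\Lambda^2)$. Chebyshev's inequality then yields $T(a)=O(a^{-2})$ for $a\ge1$, uniformly in $\chi$. We may thus take limits under the integral in Eq.~\eqref{ST}.

Approximate the indicators of the sets $\{{\rm reg},\,r=m\}$ in $L^2(\Prob)$ by finitely many smooth symmetric functions $0\le f_m\le1$. We choose them with compact support in the open set described above and with bounded $n$. Write
\be
\Psi=\sum_m\Psi_m+\Psi_*,\qquad\Psi_m=e^{-\I tH'}\Phi[f_m].
\ee
By a partition of unity, $\Psi_m$ has type $m$.

From now on we neglect errors that vanish when $\chi\to0$ and the approximation is subsequently refined. By Eq.~\eqref{gram} and unitarity, the vectors $\Psi_m$ and $\Psi_*$ are mutually orthogonal. Their squared norms are $\Prob({\rm reg},r=m)$ and $\Prob({\rm sing})$. Fix a noninteger $a$ and let $\Psi_>=\sum_{m>a}\Psi_m$.

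\emph{Lower bound.} Let $\Xi$ have norm at most one and Schmidt rank at most $\chi^{-a}$. Its overlap with a vector of largest Schmidt coefficient $O(\chi^{m/2})$ is $O(\chi^{(m-a)/2})$. So $\Xi$ is asymptotically orthogonal to $\Psi_>$, and $\|\Psi-\Xi\|\ge\|\Psi_>\|$. This gives $T(a)\ge\Prob({\rm reg},r>a)$.

\emph{Upper bound.} Let $\Pi$ project on $N>2a$. The vector $\Psi_*$ is localized within $O(1/\chi)$ sites, because $\Psi$ and the $\Psi_m$ are. In $(1-\Pi)\Psi_*$, one of the two halves holds at most $\lfloor a\rfloor$ kinks. Hence this vector has approximate Schmidt rank $O(\chi^{-\lfloor a\rfloor})$, and so does $\sum_{m<a}\Psi_m$.

What remains is $\Psi_>+\Pi\Psi_*$. Since $r\le n$, we have $\Pi\Psi_>=\Psi_>$, so these two terms are orthogonal. Therefore
\be
T(a)\le\Prob({\rm reg},r>a)+\|\Pi\Psi_*\|^2 .
\ee
This proves Eq.~\eqref{ladder}.

The integral of the last term over $a$ is $\langle\Psi_*|N|\Psi_*\rangle/2$. Initially this expectation equals $\E[n\mathbf 1_{\rm sing}]$. By energy conservation and Eq.~\eqref{energy}, at time $\tau$ it is at most $C\,\E[(n+\tau)\mathbf 1_{\rm sing}]$. Inserting both bounds in Eq.~\eqref{ST} proves Eq.~\eqref{main}.

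\section{The low and high density limits}\label{app:limits}

\subsection{Low density}

An isolated pair is regular almost surely. Its center stays at $X_a$, and its momenta are piecewise linear in $k_a$ with odd integer slopes. When the cut splits the pair, $\Omega$ is thus a nonzero multiple of $\dd X_a\wedge\dd k_a$. Otherwise $\Omega=0$. Integrating over $X_a$ gives $\cR_1$. Since $r\le n$ and $\mu=O(\lambda^2\tau)$, Eq.~\eqref{dilute0} follows.

Now let $\eta=1$. The dispersion is strictly convex for $|k|<k_*=\arccos\hpe$. Take $k_1<k_2$ in disjoint compact subintervals of $(0,k_*)$, and let $X_2-X_1=d$ be small and positive. The inner kinks cross at a time $O(d)$. The two leftmost kinks then have momenta $-k_1+O(d)$ and $-k_2+O(d)$, and attract each other.

Their total momentum and their energy $\omega(p)+|Y|$ are conserved. By convexity of $\omega$, both momenta stay within $O(d)$ of $[-k_2,-k_1]$, and their collisions are transversal. Both velocities thus remain below some $-v_0<0$. Likewise, the other two velocities remain above $v_0$. The configuration is regular at all times. The cut lies between the two mesons for a range of $X_1$ of length at least $2v_0\tau-C$.

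For such a cut, $\Omega$ can be evaluated just after the first collision, where $\varsigma=-1$. As $d\to0$, Eq.~\eqref{kick} gives
\be
\Omega\to-\dd X_1\wedge\dd k_1-\dd X_2\wedge\dd k_2+\frac{2\,\dd X_1\wedge\dd X_2}{v(k_1)+v(k_2)} .
\ee
This form has rank four, so $r=2$ for all $d$ below some $d_0>0$. These configurations contribute at least $e^{-\mu}\lambda^4(c\tau-C)$ to $\cR$.

Two pairs born more than $8\hpe$ apart never meet, and their ranks add. They contribute at least $e^{-\mu}\cR_1(\mu-C\lambda^2)$. All other contributions with $n\ge2$ are nonnegative, so
\be
\cR\ge e^{-\mu}\left[\cR_1(1+\mu-C\lambda^2)+\lambda^4(c\tau-C)\right].
\ee
Using $e^{-\mu}(1+\mu)\ge1-\mu^2/2$, $\cR_1\le C\lambda^2$ and $\mu\le C\lambda^2\tau$, we obtain Eq.~\eqref{dilute}.

\subsection{High density}

Measure positions and times in units of $\tau$. At fixed $\Gamma\tau$, the Poisson process is then fixed, the final time is one, and the force has magnitude $\tau\to0$. Set $\delta=\tau^{2/3}$. We call a configuration exceptional in three cases:

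(1) two kinks start within $3\delta$ of each other with velocities differing by at most $\delta$;

(2) a kink of speed at most $\delta$ starts within $3\delta$ of the cut;

(3) $n>\log(1/\tau)$.

The function $v(k)$ has a single nondegenerate maximum, so the velocity distribution has at worst inverse square root singularities. Two independent velocities thus agree within $\delta$ with probability $O(\delta\log(1/\delta))$. Since $\nu$ vanishes quadratically at $0$ and $\pi$, a given pair has speed below $\delta$ with probability $O(\delta^3)$. The exceptional set therefore has probability $O(\delta^2\log(1/\delta))=o(\tau)$. The same holds when it is weighted by $n$.

Outside this set, velocities change by $O(\tau)\ll\delta$. Any two kinks then cross at most once, with relative speed at least $\delta/2$, and partners never meet again. Each kick~\eqref{kick} has size $O(\tau/\delta)$, and there are at most $2n^2$ of them. The linearized flow thus differs from that of free particles by $\tau^{1/3}$ times a power of $\log(1/\tau)$.

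A triple collision must involve three different pairs. Up to the first one, the three positions are independent functions of the three birth points, as they are for free particles. Their coincidence has codimension two in the space of initial data and time, so it has probability zero. Hence $\Delta=o(\tau)$.

Let $m$ be the number of pairs whose two original members end on opposite sides of the cut. For the free linearized flow, $\Omega$ is the sum of $-\dd X_a\wedge\dd k_a$ over these pairs. A small perturbation cannot lower its rank, so $r\ge m$. On the other hand, exactly $m$ worldlines cross the vertical line $X=0$, so Eq.~\eqref{flux} gives $r\le m$. Therefore $\cR=\E[m]+o(\tau)$.

We return to the original units. A pair is split when its birth point lies in an interval whose length is its final separation. It is influenced only by pairs born within $2\tau\max v$ of it, so we may use translation invariance to obtain
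\be\label{palm}
\cR=\int_0^\pi\frac{\dd k}{2\pi}\,\nu(k)\,\big\langle X_R(\tau)-X_L(\tau)\big\rangle_k+o(\tau).
\ee
The average refers to a tagged pair of momentum $k$ added to the Poisson gas.

By Eq.~\eqref{Hcl}, the force on its right mover is $F(s)=-\eta(-1)^{J(s)}$. Here $J(s)$ counts the other pairs with one member on each side of that kink. Expanding the velocity gives
\be
X_R(\tau)-X_R(0)=v\tau+\epsilon''\int_0^\tau\dd s\int_0^s\dd s'\,F(s')+O(\tau^3).
\ee
As $\tau\to0$, at almost every rescaled time, $J$ converges to its value for straight trajectories. That value is a Poisson variable with mean $\Gamma s/2$, as in the semiclassical theory of the unconfined chain~\cite{SachdevYoung,RiegerIgloi}. Dominated convergence lets us replace $\langle F(s)\rangle$ by $-\eta e^{-\Gamma s}$.

The left mover gives the mirror contribution, so
\be
\langle X_R-X_L\rangle_k=2v\tau-2\eta\epsilon''\,\frac{\Gamma\tau-1+e^{-\Gamma\tau}}{\Gamma^2}+o(\tau^2).
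\ee
Since $\nu=O(1/\tau)$, substitution in Eq.~\eqref{palm} proves Eq.~\eqref{dense}.

Finally, we evaluate the constants. With $\epsilon_\pm=2(1\pm\hpe)$, one has $v^2=(\epsilon^2-\epsilon_-^2)(\epsilon_+^2-\epsilon^2)/(4\epsilon^2)$. Changing variable from $k$ to $\epsilon$ gives
\be
\int_0^\pi\frac{v^3}{\epsilon^2}\,\dd k=\frac{(\epsilon_+-\epsilon_-)^3}{6\epsilon_+\epsilon_-}=\frac{8\hpe^3}{3(1-\hpe^2)} .
\ee
Together with Eq.~\eqref{nu}, this yields Eq.~\eqref{Gamma}. Integration by parts gives $\int v^2v'/\epsilon^2=\frac23\int v^4/\epsilon^3$, which yields Eq.~\eqref{B}.

\end{document}
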